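\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tu}{\tilde u}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Short paths between zeros]
{Short paths between the zeros of a polynomial of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30C10; Secondary 30C15.}
\keywords{Critical values, discriminant, lacunary polynomials, lemniscates,
paths of steepest descent, zeros of polynomials.}

\begin{abstract}
Erd\H{o}s, Herzog and Piranian asked whether a monic polynomial $f$ with
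zeros in the open unit disc always has two zeros joined by a path of length
less than $2$ on which $|f|<1$. Counterexamples of degree $7$ were found
recently. We show that the answer does not become positive in large degree:
there are counterexamples of degree $7\cdot5^k$ for every $k$. We also show
that it is positive, in every degree $n$, when the zeros have modulus at most
$1-C/n^2$ for a suitable absolute constant $C$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Erd\H{o}s, Herzog and Piranian observed in \cite{EHP} that, if a monic
polynomial $f$ of degree $n\ge2$ has all its zeros in the open unit disc, then
some connected component of
\[
 \Lambda(f)=\{z\in\bC\,;\,|f(z)|<1\}
\]
contains at least two of them. This can be explained by a product formula.
If the zeros have modulus at most $r$ and if $\beta_1,\dots,\beta_{n-1}$ are
the critical points of $f$, Hadamard's inequality for the Vandermonde
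determinant gives
\begin{equation}
 \label{eq:disc}
 n^n\prod_{j=1}^{n-1}|f(\beta_j)|=|\Disc f|\le n^nr^{n(n-1)}.
\end{equation}
So, when $r<1$, one of the $\beta_j$ lies in $\Lambda(f)$, and the paths of
steepest descent of $|f|$ lead from this point to at least two zeros.

Suppose that the zeros of $f$ are simple, and denote by $\ell(f)$ the infimum
of the lengths of the paths in $\Lambda(f)$ joining two distinct zeros.
Problem~5 of \cite[p.~139]{EHP}, which is Problem~1041 in \cite{Bl}, asks
whether we always have
\begin{equation}
 \label{eq:question}
 \ell(f)<2.
\end{equation}
By a theorem of Roy \cite[Th\'eor\`eme 6.1]{Ro}, each $\beta_j$ lies on a path
of length at most $2\pi n$ which joins two zeros and along which
$|f|\le|f(\beta_j)|$. Thus $\ell(f)\le2\pi n$. Pendyala \cite{Pe} proved
\eqref{eq:question} for $n=4$. However, it fails for $n=7$. A counterexample
was posted by the contributor ``ani'' in the discussion of \cite{Bl}, and Yang
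and Zhang \cite{YZ} give one with an exact certificate.

This leaves open the possibility that \eqref{eq:question} holds as soon as $n$
is large enough, which is for instance the form in which Tao \cite{Ta} proved
Sendov's conjecture. Our first result rules this out.

\begin{theorem}
\label{thm:counter}
For each integer $k\ge0$, there is a monic polynomial $f$ of degree
$7\cdot5^k$, with simple zeros in the open unit disc, such that $\ell(f)>2$.
\end{theorem}

These polynomials are close to $z^n-i$. The difficulty in constructing them
can be read from \eqref{eq:disc}. We arrange that only one critical value lies
in the unit disc, and it lies very near the boundary. Then the $n-2$ others
must be outside of the disc and yet extremely close to its boundary. This
amounts to about as many equations as there are parameters.

In the other direction, we show that every counterexample is within a constant
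factor of being extremal for \eqref{eq:disc}.

\begin{theorem}
\label{thm:positive}
For each $\eps>0$, there is a constant $c>0$ such that $\ell(f)<\eps$ for
every monic polynomial $f$ of degree $n\ge2$ with simple zeros and
$|\Disc f|\le c\,n^n$. In particular, there is an absolute constant $C$ such
that \eqref{eq:question} holds whenever the zeros of $f$ have modulus at most
$1-C/n^2$.
\end{theorem}

We do not decide whether $\ell(f)$ is bounded by an absolute constant for zeros
in the open unit disc, a question also left open in \cite{YZ}. Our construction
gives no uniform lower bound for $\ell(f)-2$, and it says nothing about degrees
other than $7\cdot5^k$.

Throughout, critical points are counted with multiplicity, and $\bar g$ stands
for the polynomial obtained by conjugating the coefficients of $g$.

\section{Statement of the main result}
\label{sec:result}

Near the point $1$, the unit disc looks like a half-plane. For this reason, we
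first work with the sets
\[
 U(g)=\{w\in\bC\,;\,\Im g(w)>0\}
\]
attached to polynomials $g\in\bC[w]$.

\subsection{Admissible polynomials}
Let $g$ be monic of degree $n$. Choose $R$ so that $|g(w)-w^n|\le|w|^n/2$ for
$|w|\ge R$. For each $e\in\bC$ with $e^n=i$, the truncated sector
\[
 S(e,R)=\{w\in\bC\,;\,|w|\ge R,\ |\arg(w/e)|\le\pi/(4n)\}
\]
lies in $U(g)$. We call $e$ a \emph{direction} of the component of $U(g)$ which
contains it. Each component is simply connected, by the minimum principle, and
$g$ maps it properly onto the upper half-plane. For large $y>0$, there is one
point of $g^{-1}(iy)$ in each sector. So, by the Riemann--Hurwitz formula, a
component containing $d$ critical points has exactly $d+1$ directions.

We say that $g$ is \emph{admissible} if it has a simple critical point $a$
with $\Im g(a)>0$, and if $\Im g<0$ at all its other critical points. Then the
component $V$ of $U(g)$ containing $a$ has two directions $e_1,e_2$, and every
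other component has only one. The preimage of the vertical segment
$I=[\Re g(a),g(a)]$ consists of $n-1$ disjoint compact arcs. We call the arc $K$
through $a$ the \emph{neck} of $g$. The set $V\setminus K$ is an unramified
double cover of the upper half-plane slit along $I$. Hence it has two
components, and these contain respectively $S(e_1,R)$ and $S(e_2,R)$ when $R$
is large.

For $0<\omega<\pi$, we say that $g$ is \emph{$\omega$-admissible} if it is
admissible and if
\begin{equation}
 \label{eq:angle}
 -\bar p\,(e_1+e_2)\neq0
 \quad\text{and}\quad
 \big|\arg\big(-\bar p\,(e_1+e_2)\big)\big|<\omega
 \qquad(p\in K).
\end{equation}
When $\omega\le\pi/2$, this means that a path in $V$ going from one sector to
the other must pass behind the origin.

\subsection{Lacunary polynomials}
We say that a polynomial $g$ of odd degree $n$ is \emph{lacunary} if it has the
form
\begin{equation}
 \label{eq:lacunary}
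 g(w)=w^n+\sum_{0<k<n/2}a_kw^k .
\end{equation}
The missing coefficients will allow us to place all the zeros of $f$ on a
circle. Our main result is the following.

\begin{theorem}
\label{thm:main}
\begin{itemize}
\item[(i)] There is a lacunary $(\pi/4)$-admissible polynomial of degree $7$.
\item[(ii)] Let $m$ be an odd multiple of $7$ and let $0<\omega<\pi/2$. If there
is a lacunary $\omega$-admissible polynomial of degree $m$, then there is a
lacunary $(\omega+\pi/(5m))$-admissible polynomial of degree $5m$.
\end{itemize}
\end{theorem}

\begin{corollary}
\label{cor:main}
For each $k\ge0$, there is a lacunary $(\pi/2)$-admissible polynomial of degree
$7\cdot5^k$.
\end{corollary}

\begin{proof}
This follows by induction, since
$\pi/4+\sum_{k\ge1}\pi/(7\cdot5^k)=2\pi/7<\pi/2$.
\end{proof}

Part (i) is a version of the known counterexample, and is proved in
Section~\ref{sec:seven}. For part (ii), we start from $h(z^m)$, where $h$ is a
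lacunary polynomial of degree $5$ with real critical values. This polynomial has
a zero of order $m$ at the origin, which we replace by a small copy of the given
polynomial of degree $m$. In Section~\ref{sec:line}, we adjust the remaining
coefficients so that the $4m$ outer critical values keep a common imaginary
part $s$. The number $s$ cannot be prescribed, because of an identity proved in
Section~\ref{sec:sum}. A computation at third order, done in
Section~\ref{sec:num}, shows that it does not vanish identically. A symmetry then
allows us to make it negative (Section~\ref{sec:five}).

Theorem~\ref{thm:counter} is deduced in Section~\ref{sec:disc}. The proof of
Theorem~\ref{thm:positive}, in Section~\ref{sec:small}, is independent of the
rest.

\section{Perturbation of admissible polynomials}
\label{sec:perturb}

\begin{lemma}
\label{lem:perturb}
Let $g$ be admissible of degree $n$, with $a$, $V$ and $K$ as above. Let $D$ be
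an open disc containing its critical points, let $F$ be a finite subset of $V$,
and let $\Omega$ be a neighbourhood of $K$. Suppose that polynomials $g_\eps$
converge to $g$ uniformly on compact sets as $\eps\to0$. Then, for small $\eps$,
\begin{itemize}
\item[(i)] $g_\eps$ has $n-1$ critical points in $D$; one of them, $a_\eps$, is
simple with $\Im g_\eps(a_\eps)>0$, and $\Im g_\eps<0$ at the others;
\item[(ii)] the set $F\cup\{a_\eps\}$ lies in a single component of $U(g_\eps)$;
\item[(iii)] the component of $g_\eps^{-1}([\Re g_\eps(a_\eps),g_\eps(a_\eps)])$
containing $a_\eps$ lies in $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Hurwitz's theorem, which also gives $a_\eps\to a$. For
(ii), choose a compact connected subset of $V$ containing $F$ and a
neighbourhood of $a$. It lies in $U(g_\eps)$ for small $\eps$. For (iii), choose
a bounded open set $\Omega'$ with $K\subset\Omega'\subset\Omega$ whose boundary
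avoids $g^{-1}(I)$. Then $g(\partial\Omega')$ is at positive distance from $I$.
So, for small $\eps$, the preimage in (iii) avoids $\partial\Omega'$, while
$a_\eps\in\Omega'$.
\end{proof}

When the $g_\eps$ are monic of degree $n$, one radius $R$ serves for all of
them, and we may take $F=\{Re_1,Re_2\}$. Hence the $\omega$-admissible
polynomials form an open subset of the space of monic polynomials of degree $n$,
and the pair $\{e_1,e_2\}$ is locally constant on it.

\section{A polynomial of degree seven}
\label{sec:seven}

Here we prove Theorem~\ref{thm:main}~(i). The construction is that of the
example of ``ani'' mentioned in the introduction, as we recall it, with other
values of the parameters. Put
\[
 g_0(w)=w^7+Aw^3+Bw^2+Cw,\qquad
 A=-\frac{10100}{49},\quad B=-\frac{33822}{49},\quad C=-\frac{247105}{343}.
\]
With $t=73/7$, we have
\[
 g_0'(w)=(w^2-w+t)\,T(w),\qquad
 T(w)=7w^4+7w^3-66w^2-139w-\frac{3385}{49}.
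\]
The signs of $T$ at $-2$, $-37/20$, $-7/4$, $0$, $25/7$ are $+,-,+,-,+$. So $T$
has four real roots, with
\[
 x_1<x_2<-7/4<x_3<0<x_4<25/7.
\]
Let $\beta$ be a root of $w^2-w+t$. Then $\beta^2=\beta-t$ and
$\beta^3=(1-t)\beta-t$. Since $4A(1-t)+5B+6C=0$, the number
$7g_0(\beta)=4A\beta^3+5B\beta^2+6C\beta$ is real. Thus the six critical points
of $g_0$ are simple and all its critical values are real.

For small $\eta>0$, consider the lacunary polynomial
\[
 g=g_0+i\eta u\quad\text{where}\quad u(w)=w(w+7/4)(w-25/7).
\]
Near each critical point $p$ of $g_0$, it has a simple critical point at which
$\Im g=\eta\Re u(p)+O(\eta^2)$. We have $u(x_3)>0$, while $u$ is negative at
$x_1,x_2,x_4$ and $\Re u(\beta)=-9/49$. Hence $g$ is admissible, and its
distinguished critical point $a$ tends to $x_3$ as $\eta\to0$. Its neck shrinks
to $x_3$ as well. Indeed, on any fixed small circle centred at $x_3$, we have
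$|g-g(a)|>\Im g(a)$ when $\eta$ is small.

It remains to locate the directions. Each component of $U(g_0)$ has one
direction and does not meet the real axis. The set $U(g_0)$ borders from above
the real intervals where $g_0'>0$, and from below those where $g_0'<0$. Let
$V_1$ be the component bordering $(x_3,x_4)$ from below, let $V_2$ be the one
bordering $(x_2,x_3)$ from above, and let $e_1,e_2$ be their directions.

For $\phi=-3\pi/14$ and $r>0$, all the terms of
\[
 \Im g_0(re^{i\phi})=r^7+Ar^3\sin3\phi+Br^2\sin2\phi+Cr\sin\phi
\]
are positive. Since $0\in(x_3,x_4)$, this gives $e_1=e^{-3\pi i/14}$. We also
have $e_2=e^{j\pi i/14}$ with $j\in\{1,5,9,13\}$. The value $j=13$ belongs to
the component bordering $(-\infty,x_1)$ from above. This component is not $V_2$.
Otherwise, an arc in $V_2$ and a real segment would enclose points just above
$(x_1,x_2)$, where $\Im g_0<0$, against the minimum principle. So $j\le9$, and
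therefore
\begin{equation}
 \label{eq:seven}
 e_1+e_2\neq0\quad\text{and}\quad|\arg(e_1+e_2)|\le3\pi/14<\pi/4.
\end{equation}

Since $g_0''(x_3)<0$, there is a fixed small $\delta>0$ such that, for all small
$\eta$, the segment with endpoints $a\pm\delta e^{-\pi i/4}$ lies in $U(g)$.
As $\eta\to0$, these endpoints tend to points of $V_1$ and of $V_2$. Each compact
subset of $V_1\cup V_2$ lies in $U(g)$ for small $\eta$. So $e_1$ and $e_2$ are
the directions of the component of $U(g)$ containing $a$. As $x_3<0$, it follows
from \eqref{eq:seven} that $g$ is $(\pi/4)$-admissible for small $\eta$.

\section{A sum of critical values}
\label{sec:sum}

\begin{lemma}
\label{lem:sum}
Let $G$ be a polynomial with $G(0)=0$. Write $zG'(z)=\kappa z^d(1+\Psi(z))$ with
$\kappa\neq0$ and $d\ge1$, and suppose that $|\Psi|<1$ on the circle $|z|=\rho$.
Then the sum of the values of $G$ at its critical points in $|z|<\rho$ is the
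coefficient of $z^{-d}$ in
\[
 -\kappa(1+\Psi)\log(1+\Psi)
 =-\kappa\Big(\Psi+\frac{\Psi^2}{2}-\frac{\Psi^3}{6}+\frac{\Psi^4}{12}-\cdots\Big).
\]
\end{lemma}

\begin{proof}
We have $G''/G'=(d-1)/z+(\log(1+\Psi))'$ near the circle. As $G(0)=0$, an
integration by parts shows that the sum is
\[
 \frac1{2\pi i}\oint_{|z|=\rho}G\,\frac{G''}{G'}\,dz
 =-\frac1{2\pi i}\oint_{|z|=\rho}G'\log(1+\Psi)\,dz.\qedhere
\]
\end{proof}

\begin{corollary}
\label{cor:sum}
The sum of the critical values of a lacunary polynomial is $0$.
\end{corollary}

\begin{proof}
Take $\kappa=d=n$, the degree, and $\rho$ large. The exponents in $\Psi$ lie
strictly between $-n$ and $-n/2$, so no power of $\Psi$ contains $z^{-n}$.
\end{proof}

\section{Critical values on a horizontal line}
\label{sec:line}

From now on, we set
\[
 h(w)=w^5+40w^2-60w.
\]
Since $h'(w)=5(w^2+2w-2)(w^2-2w+6)$, the critical points of $h$ form the set
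\[
 P=\{-1+\sqrt3,\ -1-\sqrt3,\ 1+i\sqrt5,\ 1-i\sqrt5\}.
\]
Its critical values are real, because $h(1\pm i\sqrt5)=-144$.

\begin{lemma}
\label{lem:linear}
Let $\theta>0$, and let $X,Y\in\bC[w]$ have degree at most $2$ and vanish at
$0$. If $|p|^{2\theta}X(p)=Y(\bar p)$ for each $p\in P$, then $X=Y=0$.
\end{lemma}

\begin{proof}
Write $Y=y_1w+y_2w^2$. The conditions at $1\pm i\sqrt5$ say that $6^\theta X(w)$
is congruent to $Y(2-w)$ modulo $w^2-2w+6$. This gives
\[
 3\cdot6^\theta X(w)=-(y_1+8y_2)w+(y_2-y_1)w^2.
\]
Put $p_\pm=-1\pm\sqrt3$ and
$\lambda_\pm=(6/p_\pm^2)^\theta=3^\theta(2\pm\sqrt3)^\theta$. The two other
conditions become
\[
 (3\lambda_\pm+1+p_\pm)\,y_1+(3\lambda_\pm p_\pm+8-p_\pm)\,y_2=0.
\]
The determinant of this system is
\[
 36(\lambda_+-\lambda_-)-18\sqrt3\,(\lambda_+\lambda_--1)
 =36\cdot3^\theta\Big(2\sinh\big(\theta\log(2+\sqrt3)\big)
   -\sqrt3\sinh(\theta\log3)\Big).
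\]
It is positive since $2>\sqrt3$ and $2+\sqrt3>3$.
\end{proof}

Fix an odd integer $m\ge3$. The $4m$ points of
$Z=\{z\in\bC\,;\,z^m\in P\}$ are simple critical points of $h(z^m)$. A polynomial
$G$ of degree $5m$ close to $h(z^m)$ has one critical point near each $z\in Z$.
We denote by $v_z(G)$ the value of $G$ at this point. It is a holomorphic
function of the coefficients of $G$.

\begin{proposition}
\label{prop:line}
For each small $b=(b_k)_{0<k<m/2}\in\bC^{(m-1)/2}$, there is a unique choice of
small complex numbers $c_k=c_k(b)$, $m/2<k<5m/2$, and of a small real number
$s=s(b)$, such that $\Re c_m=0$ and such that the lacunary polynomial
\[
 G_b(z)=h(z^m)+\sum_{0<k<m/2}b_kz^k+\sum_{m/2<k<5m/2}c_kz^k
\]
satisfies $\Im v_z(G_b)=s$ for each $z\in Z$. The functions $c_k$ and $s$ are
real analytic and vanish at $b=0$.
\end{proposition}

\begin{proof}
We have $4m$ real equations in $4m$ real unknowns, and they hold at the origin.
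By the implicit function theorem, it suffices to show that a polynomial
$q=\sum_{m/2<k<5m/2}c_kz^k$ with $\Re c_m=0$ is zero if $\Im q$ takes a constant
value $s$ on $Z$.

For $z\in Z$ and $p=z^m$, we expand $q(\zeta z)-\overline{q(\zeta z)}=2is$ in
characters of the group of $m$-th roots of unity $\zeta$. For $0<j<m/2$, the
coefficient of $\zeta^j$ gives
\[
 |p|^{2j/m}\big(c_{m+j}\,p+c_{2m+j}\,p^2\big)
 =\bar c_{m-j}\,\bar p+\bar c_{2m-j}\,\bar p^{\,2}\qquad(p\in P).
\]
By Lemma~\ref{lem:linear}, these four coefficients vanish. There remains
$\Im(c_mp+c_{2m}p^2)=s$ for $p\in P$. Write $c_m=iu$ and $c_{2m}=x+iy$ with
$u,x,y$ real. The two real points of $P$ give $u=s=2y$. The two others give
$u-4y\pm2\sqrt5\,x=s$. Hence $u=x=y=s=0$.
\end{proof}

We view $c_k$ and $s$ as power series in the $b_j$ and $\bar b_j$. If
$\zeta^m=1$, then $G_b(\zeta z)$ is the polynomial attached to $(\zeta^jb_j)_j$,
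by uniqueness. So a monomial $\prod_jb_j^{\mu_j}\bar b_j^{\,\nu_j}$ can occur in
$c_k$ only if
\begin{equation}
 \label{eq:congruence}
 \sum_jj(\mu_j-\nu_j)\equiv k\pmod m,
\end{equation}
and in $s$ only if this holds with $k=0$. We give \emph{weight} $m-j$ to both
$b_j$ and $\bar b_j$.

\begin{lemma}
\label{lem:parity}
Each monomial of $s$ of weight at most $2m$ has even weight.
\end{lemma}

\begin{proof}
Let $W$ and $W'$ be the weights of its parts in the $b_j$ and in the $\bar b_j$.
By \eqref{eq:congruence}, we have $W\equiv W'\pmod m$. If $W+W'$ is odd and at
most $2m$, then $|W-W'|=m$ and $\min\{W,W'\}<m/2$. Since the weight of each
variable lies strictly between $m/2$ and $m$, the smaller of $W,W'$ is $0$, and
the larger cannot be $m$. This is a contradiction.
\end{proof}

\section{Numerical computations}
\label{sec:num}

The goal of this section is the following fact.

\begin{proposition}
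\label{prop:cubic}
If $7$ divides $m$, then $s$ contains a monomial of weight $2m$ with a non-zero
coefficient.
\end{proposition}

\begin{proof}
By uniqueness, substituting $z^{m/7}$ for $z$ turns the polynomials $G_b$ for
the integer $7$ into polynomials $G_b$ for the integer $m$. It does not change
$s$, and it multiplies the weights by $m/7$. So we may assume that $m=7$. We show
that the coefficient of $b_2^2b_3$ in $s$ is non-zero.

Let $\Sigma(G)$ denote the sum of the values of $G$ at its six critical points
near $0$. By Corollary~\ref{cor:sum}, we have
\begin{equation}
 \label{eq:s}
 56\,i\,s(b)=\Sigma(\bar G_b)-\Sigma(G_b).
\end{equation}
Displaying only the proper divisors of $b_2^2b_3$, we write
\begin{align*}
 G_b&=G_0+b_2u_2+b_3u_3+b_2^2u_4+b_2b_3u_5+\cdots,\\
 \bar G_b&=G_0+b_2\tu_2+b_3\tu_3+b_2^2\tu_4+b_2b_3\tu_5+\cdots,
\end{align*}
where $G_0=h(z^7)$. By \eqref{eq:congruence}, the exponents of $z$ in $u_j$ are
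congruent to $j$ modulo $7$, and those in $\tu_j$ to $-j$. They are at most
$17$. The only terms of degree at most $3$ are $z^2$ in $u_2$ and $z^3$ in
$u_3$. So each pair $(u_j,\tu_j)$ has four unknown coefficients.

For $z\in Z$, we have $v_z(G_b)-v_{\bar z}(\bar G_b)=2is$, and $s$ contains none
of the monomials $b_2$, $b_3$, $b_2^2$, $b_2b_3$. Moreover,
\[
 v_z(G_0+q)=G_0(z)+q(z)-\frac{q'(z)^2}{2G_0''(z)}+O(\|q\|^3).
\]
Hence, for each $z\in Z$, we have $u_2(z)=\tu_2(\bar z)$, $u_3(z)=\tu_3(\bar z)$
and
\begin{align}
 u_4(z)-\tu_4(\bar z)
  &=\frac{u_2'(z)^2}{2G_0''(z)}-\frac{\tu_2'(\bar z)^2}{2G_0''(\bar z)},
  \label{eq:u4}\\
 u_5(z)-\tu_5(\bar z)
  &=\frac{u_2'(z)u_3'(z)}{G_0''(z)}
    -\frac{\tu_2'(\bar z)\tu_3'(\bar z)}{G_0''(\bar z)}.
  \label{eq:u5}
\end{align}
Here $z^2G_0''(z)=49\cdot240\,p(1-p)$ with $p=z^7$. After multiplication by
$\bar z^2$, $\bar z^3$, $z^3$ and $z^2$ respectively, these four relations depend
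only on $p\in P$. They become four linear systems of size $4$, which are
invertible by Lemma~\ref{lem:linear} with $\theta=2/7$ or $3/7$. Their solutions
are explicit real algebraic numbers, which we give to three decimals. The first
two systems yield
\begin{align*}
 u_2&=z^2+5.663\,z^9-2.360\,z^{16}, &\tu_2&=7.906\,z^5-4.740\,z^{12},\\
 u_3&=z^3+3.904\,z^{10}-1.459\,z^{17}, &\tu_3&=6.299\,z^4-4.212\,z^{11}.
\end{align*}
The right-hand sides of the last two systems are then as follows.
\[
\begin{array}{c|ccc}
 p&-1+\sqrt3&-1-\sqrt3&1\pm i\sqrt5\\[2pt]
 \hline\\[-10pt]
 z^3\times\eqref{eq:u4}&0.0572&0.9761&0.6066\pm0.0373\,i\sqrt5\\[2pt]
 z^2\times\eqref{eq:u5}&0.1058&1.5603&0.7628\pm0.1045\,i\sqrt5
\end{array}
\]
They yield
\begin{align*}
 u_4&=1.681\,z^4-1.245\,z^{11}, &\tu_4&=1.198\,z^{10}-0.403\,z^{17},\\
 u_5&=3.811\,z^5-2.470\,z^{12}, &\tu_5&=3.076\,z^9-1.168\,z^{16}.
\end{align*}

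We now apply Lemma~\ref{lem:sum} with $\kappa=-420$, $d=7$ and a small fixed
$\rho$. For $b=0$, we have $\Psi=-\frac43z^7-\frac1{12}z^{28}$, and a term $cz^k$
added to $G_0$ adds $-(kc/420)z^{k-7}$ to $\Psi$. Write $u_{j,k}$ and
$\tu_{j,k}$ for the coefficients of $z^k$ in $u_j$ and $\tu_j$. Collecting the
contributions of $\Psi^2$, $\Psi^3$ and $\Psi^4$, in this order, we find that
the coefficient of $b_2^2b_3$ in $420\,\Sigma(G_b)$ is
\[
 \big(12u_{4,4}+10u_{5,5}\big)+\frac{54u_{2,9}+20u_{3,10}}{420}+\frac{16}{420}
 =59.2\ldots
\]
For $420\,\Sigma(\bar G_b)$, only $\Psi^3$ contributes, and the coefficient is
\[
 \frac{50\,\tu_{2,5}^{\,2}\,\tu_{3,4}}{420}=46.8\ldots
\]
These two numbers differ, so the conclusion follows from \eqref{eq:s}.
\end{proof}

\section{Multiplying the degree by five}
\label{sec:five}

We can now prove Theorem~\ref{thm:main}~(ii). Let
$g(w)=w^m+\sum_{0<k<m/2}a_kw^k$ be $\omega$-admissible. For small real $\sigma$,
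define $b(\sigma)$ by
\[
 b_k(\sigma)=60(-1)^k\sigma^{m-k}a_k\qquad(0<k<m/2).
\]
The coefficient of $\sigma^j$ in $s(b(\sigma))$ is the part of weight $j$ of
$s$, evaluated at $b(1)$. By Proposition~\ref{prop:cubic}, the coefficient of
$\sigma^{2m}$ is a non-zero polynomial in the $a_k$ and $\bar a_k$. Since
$\omega$-admissibility is an open condition, we may assume that it does not
vanish at $g$. Then, by Lemma~\ref{lem:parity}, the first non-zero term of
$s(b(\sigma))$ has even degree in $\sigma$.

For $\sigma>0$, put
\[
 G^+(z)=G_{b(\sigma)}(z)\quad\text{and}\quad G^-(z)=-G_{b(-\sigma)}(-z).
\]
These are lacunary polynomials of degree $5m$. At their $4m$ critical points
which stay away from $0$, their imaginary parts are $s(b(\sigma))$ and
$-s(b(-\sigma))$ respectively. One of these two numbers is negative for all small
$\sigma>0$. We fix the corresponding sign $\pm$ and write $G=G^\pm$. With
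$h_\pm(w)=w^5\pm40w^2-60w$, we have
\begin{equation}
 \label{eq:G}
 G(z)=h_\pm(z^m)+\sum_{0<k<m/2}b_k(\sigma)z^k+\sum_{m/2<k<5m/2}c'_kz^k,
 \qquad c'_k=O(\sigma^{(m+1)/2}).
\end{equation}
Since $c'_k\sigma^k=O(\sigma^{m+1})$ for $k>m/2$, it follows that
\[
 \frac{G(-\sigma w)}{60\,\sigma^m}\longrightarrow g(w)\qquad(\sigma\to0)
\]
uniformly on compact sets. Lemma~\ref{lem:perturb}~(i) accounts for the remaining
$m-1$ critical points of $G$, and shows that $G$ is admissible for small
$\sigma$.

Let $e_1,e_2$ be the two directions attached to $g$, and put
$\tau=e^{\mp\pi i/(5m)}$. We claim that those attached to $G$ are $-\tau e_1$
and $-\tau e_2$. Choose $R\ge1$ with $\sum|a_k|R^{k-m}\le1/4$. The point
$R\tau e_j$ lies in the sector $S(e_j,R)$ of $g$. So, by
Lemma~\ref{lem:perturb}~(ii), the two points $-\sigma R\tau e_j$ lie in the
component of $U(G)$ which contains a critical point. As $(-\tau e_j)^{5m}=i$, it
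suffices to show that $\Im G(z)>0$ at $z=-\rho\tau e_j$ for all $\rho\ge\sigma R$.

At such a point, the argument of $z^m$ is $-\pi/2\mp\pi/5$. Hence
\[
 \Im h_\pm(z^m)=\rho^{5m}+40\sin(2\pi/5)\rho^{2m}+60\cos(\pi/5)\rho^m
 \ge\rho^{5m}+48\rho^m.
\]
By the choice of $R$, the first sum in \eqref{eq:G} has modulus at most
$15\rho^m$. For $m/2<k\le m$, we have $\sigma^{(m+1)/2}\rho^k\le\sigma\rho^m$
because $\rho\ge\sigma$. For $m<k<5m/2$, we have $\rho^k\le\rho^m+\rho^{5m}$. So
the second sum is $O(\sigma(\rho^m+\rho^{5m}))$, uniformly in $\rho$. This proves
the claim.

Finally, the conditions \eqref{eq:angle} for $g$ hold at each point $p$ of some
neighbourhood $\Omega$ of its neck. By Lemma~\ref{lem:perturb}~(iii), each point
of the neck of $G$ has the form $p'=-\sigma p$ with $p\in\Omega$. Then
\[
 -\bar p'(-\tau e_1-\tau e_2)=\sigma\tau\cdot\big(-\bar p\,(e_1+e_2)\big),
\]
and so $G$ is $(\omega+\pi/(5m))$-admissible.

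\section{Return to the unit disc}
\label{sec:disc}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $n=7\cdot5^k$. Let $g$ be the polynomial provided by
Corollary~\ref{cor:main}, written as in \eqref{eq:lacunary}, and let $e_1,e_2$
be its two directions. For small $\eps>0$, put
\[
 Q(z)=1+i\sum_{0<j<n/2}a_j\eps^{n-j}z^j,\qquad
 Q^*(z)=z^n\bar Q(1/z),\qquad F=Q+iQ^*.
\]
Since $Q$ has no zero in the closed unit disc, $Q^*/Q$ is a Blaschke product of
degree $n$. So $F$ has $n$ simple zeros on the unit circle. As $\eps\to0$, they
tend to the roots of $z^n=i$. We define
\[
 f(z)=-i\,r^nF(z/r)\quad\text{where}\quad r=(1+\eps^{n+1})^{-1/n}.
\]
This polynomial is monic, and its zeros are simple of modulus $r<1$.

A direct computation gives $F(\eps w)=1+\eps^{n+1}+i\eps^ng_\eps(w)$, where
\[
 g_\eps(w)=g(w)+i\eps-i\sum_{0<j<n/2}\bar a_j\eps^{n-2j}w^{n-j}.
\]
If $|f(r\eps w)|<1$, then $\Re F(\eps w)<1+\eps^{n+1}$. Therefore
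\[
 \Lambda(f)\subset r\eps\,U(g_\eps).
\]
The polynomials $g_\eps$ are monic of degree $n$ and tend to $g$. By
Section~\ref{sec:perturb}, they are admissible with directions $e_1,e_2$.
Moreover, their necks lie in a fixed bounded set on which
$\Re(-\bar p\,(e_1+e_2))\ge2c$, for some constant $c>0$.

Consider a path in $\Lambda(f)$ joining two distinct zeros $r\zeta_1$ and
$r\zeta_2$ of $f$. Fix a large $R$. For small $\eps$, the points $\zeta_1/\eps$
and $\zeta_2/\eps$ lie in two different sectors $S(e,R)$, and in the same
component of $U(g_\eps)$. So, after renumbering, $\zeta_j$ is the zero of $F$
close to $e_j$, and the path contains a point $r\eps p$ with $p$ in the neck of
$g_\eps$. Since $|\zeta_j-\eps p|\ge1-\eps\Re(\bar p\zeta_j)$, its length is at
least
\[
 r\big(2-\eps\Re(\bar p\,(\zeta_1+\zeta_2))\big)\ge r(2+c\eps).
\]
As $r=1+O(\eps^{n+1})$, we conclude that $\ell(f)>2$ for small $\eps$.
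\end{proof}

\section{Polynomials of small discriminant}
\label{sec:small}

In this last section, $f$ is a monic polynomial of degree $n\ge2$ with simple
zeros, and $\mu>0$ is the least modulus of its critical values. The next lemma
comes from averaging over level curves and paths of steepest descent. As we
recall it, an argument of this kind is used by W.~Cook, in notes on
Problem~1041 of \cite{Bl}, to obtain paths of bounded length in the set where
$|f|\le2\mu$.

\begin{lemma}
\label{lem:average}
Let $x>0$, and let $V$ be a union of components of $\{|f|<\mu e^x\}$ containing
at least one critical point. Let $A$ be its area, and let
$M=\sum\log(\mu e^x/|f(\beta)|)$, where $\beta$ runs through the critical points
in $V$. Then two distinct zeros of $f$ are joined in $V$ by a path of length at
most $(4+x)\sqrt{A/M}$.
\end{lemma}

\begin{proof}
We use local coordinates $\log f=u+iv$, the measure $d\nu=du\,dv$, and the
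function $\rho=|f/f'|$. Then $|dz|=\rho\,|d\log f|$ and $\int_V\rho^2\,d\nu=A$.
We discard the null set where $|f|$ or $\arg f$ agrees with the modulus or the
argument of a critical value.

Each remaining point $z\in V$ lies on a Jordan curve on which $|f|$ is constant.
This curve encloses some number $k(z)$ of zeros and $k(z)-1$ critical points, and
$v$ increases by $2\pi k(z)$ along it. Let $W$ be the set where $k(z)\ge2$. Then
$|f|>\mu$ on $W$, and $2\pi M\le\nu(W)<\infty$.

For $z\in W$, follow the level curve until $v$ has increased by $2\pi$. Denote
by $Tz$ the point reached, and by $H(z)$ the length of this arc. The map $T$
preserves $\nu$ on $W$. Let $L(z)$ be the length of the lift of the segment
$[f(z),0]$ starting at $z$. This segment contains no critical value and
$Tz\ne z$. So the lifts starting at $z$ and $Tz$ end at distinct zeros, and these
zeros are joined in $V$ by a path of length $L(z)+H(z)+L(Tz)$.

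By the Cauchy--Schwarz inequality,
\[
 \int_WH\,d\nu=2\pi\int_W\rho\,d\nu\le2\pi\sqrt{A\,\nu(W)}.
\]
To estimate $L$, let $\gamma_{j,v}$ be the lift of the segment
$[0,\mu e^{x+iv})$ starting at the $j$-th zero of $f$ in $V$, and let $L_{j,v}$
be its length. For $0\le v<2\pi$, these paths partition $V$ up to a null set.
Each of them meets $W$ in a set of $u$-measure at most $x$. Hence
\[
 \int_WL\,d\nu\le\big(x\,\nu(W)\big)^{1/2}
   \Big(\sum_j\int_0^{2\pi}L_{j,v}^2\,dv\Big)^{1/2}.
\]
Split $L_{j,v}=L'_{j,v}+L''_{j,v}$ and $A=A'+A''$ according as $|f|<\mu$ or
$|f|\ge\mu$. The Cauchy--Schwarz inequality gives
$\sum_j\int(L''_{j,v})^2\,dv\le xA''$. Let $\psi_j(y)=\sum_l\alpha_{j,l}y^l$ be
the branch of $f^{-1}(\mu y)$ on $|y|<1$ which sends $0$ to the $j$-th zero. Then
\[
 \sum_j\int_0^{2\pi}(L'_{j,v})^2\,dv
 \le\sum_j\int_0^{2\pi}\!\!\int_0^1|\psi_j'(te^{iv})|^2\,dt\,dv
 =2\pi\sum_{j}\sum_{l\ge1}\frac{l^2|\alpha_{j,l}|^2}{2l-1}\le2A'.
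\]
Thus $\sum_j\int L_{j,v}^2\,dv\le(x+2)A$, and so
$\int_WL\,d\nu\le(x+1)\sqrt{A\,\nu(W)}$. The mean value of $L+H+L\circ T$ on $W$
is therefore at most
\[
 (2\pi+2x+2)\sqrt{A/(2\pi M)}\le(4+x)\sqrt{A/M}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Suppose that $|\Disc f|<n^n$ and $\ell(f)\ge\eps$. Then $X=\log(1/\mu)$ is
positive. Let $N(x)$ be the number of critical points at which $|f|<\mu e^x$,
and put $M(x)=\int_0^xN(y)\,dy$. By the equality in \eqref{eq:disc}, we have
$M(X)\ge\log(n^n/|\Disc f|)$. So it suffices to bound $M(X)$ in terms of $\eps$.

By a theorem of P\'olya \cite{Po}, the area of $\Lambda(f)$ is at most $\pi$ for
every monic $f$. Hence Lemma~\ref{lem:average} gives
\begin{equation}
 \label{eq:M}
 M(x)\le\pi\eps^{-2}(4+x)^2\qquad(0<x\le X),
\end{equation}
and it remains to bound $X$. We may assume that $X\ge2$. For $1\le x\le X/2$,
\eqref{eq:M} yields $N(x)\le M(2x)/x\le x/\delta$, where
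$\delta=\eps^2/(36\pi)$.

Fix a critical point at which $|f|=\mu$. Let $V_x$ be the component of
$\{|f|<\mu e^x\}$ containing it, and let $A(x)$ be its area. This is an
increasing function of $x$. The set $V_x$ contains at most $N(x)+1\le2N(x)$
zeros. So, for all but finitely many $x$, the isoperimetric and Cauchy--Schwarz
inequalities give
\[
 4\pi A(x)\le\Big(\int_{\partial V_x}\rho\,dv\Big)^2
 \le4\pi N(x)\int_{\partial V_x}\rho^2\,dv=4\pi N(x)\,\frac{dA}{dx}.
\]
Integrating from $1$ to $X/2$, we obtain $A(1)\le\pi(X/2)^{-\delta}$. On the
other hand, Lemma~\ref{lem:average} applied to $V_1$ gives
$\eps\le5\sqrt{A(1)}$. This bounds $X$, and proves the first assertion.

If the zeros have modulus at most $1-C/n^2$, then $|\Disc f|\le e^{-C/2}n^n$ by
\eqref{eq:disc}. The second assertion follows by taking $\eps=2$.
\end{proof}

\end{document}
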